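# First-passage statistics of random walks over a fluctuating threshold: exact solution via Riemann–Hilbert problems on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional random walk with independent and identically distributed jumps and a threshold that fluctuates in time. The fluctuations belong to a family of stationary noises with logistic marginals. The family realises every completely monotone autocovariance that tends to zero, including all power laws. We obtain the exact joint transform of the first-passage time and position, and the transform of the surviving walks. The formulae hold for every jump distribution and involve it only through its characteristic function. At zero noise they reduce to the fixed-threshold formulae of Radice and Cristadoro. We also find the law of every order statistic of the noisy walk, which extends Wendel's identity. Conversely, we prove that for any walk that jumps in both directions, the logistic law is the only non-degenerate white noise for which the solution factorises in this way. We give closed-form examples and exact asymptotics for survival and records.

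## 1. Introduction

Many questions about a fluctuating quantity come down to the first time at which a random walk exceeds a threshold. When the threshold is fixed, fluctuation theory answers them for all jump distributions at once. Often, however, the threshold itself fluctuates, or the walk is read through a noisy instrument. A crossing then need not happen at a record of the walk, and the ladder structure on which the classical theory rests is lost.

Let $S_n$ be a walk started at the origin and $\eta_n$ an independent stationary noise. We compare the readings $Y_n=S_n+\eta_n$ with a level $b$, or equivalently the walk with the moving threshold $b-\eta_n$. The quantities of interest are:

1. the *first-passage time* $\tau_b$, the first $n$ with $Y_n>b$;
2. the *first-passage position* $S_{\tau_b}$, which may now lie on either side of $b$;
3. the *survival probability* $q_b(n)=\mathbb P(\tau_b>n)$, which is the distribution function of the largest reading, and more generally the laws of all *order statistics* of the readings.

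In the mathematical literature, the noiseless problem was solved by Pollaczek [2] and Spitzer [3], and the order statistics were treated by Wendel [4]; see [5] for an account. The sequence $Y_n$ is known as a perturbed random walk, and its theory consists mainly of limit theorems [6, 7]. Araman and Glynn [6] note that the law of its maximum cannot in general be computed. They obtain it when the noise is white and the jumps are negative and exponential.

In the physics literature, the Pollaczek–Spitzer formula has mostly been used for symmetric continuous jumps [8]. Radice and Cristadoro [1] recently solved the fixed-threshold problem for asymmetric jumps in terms of the characteristic function alone. They treat continuous and lattice jumps separately, and their derivation assumes Hölder and decay conditions. The effect of white measurement noise on records was studied numerically in [9].

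The purpose of this paper is to extend the solution of [1] to fluctuating thresholds, with no assumption on the jumps and with noise that may have long memory. The solution keeps its form, and only the kernels change (Theorem 1). It covers all order statistics (Theorem 2), and it cannot be extended to any other white noise (Theorem 3).

The method has two steps. For white logistic noise, the half-plane problem of [1] becomes a Riemann–Hilbert problem with a shift on a strip, also called a Carleman problem. This step has two precedents. For jumps with a density, the underlying integral equation is Cherskii's equation of smooth transition [10]. Also, the white-noise survival probability is a Laplace transform of an exponential functional of a compound Poisson process, whose Mellin transform is known from Patie and Savov [11] (see [12] for a survey). The second step removes the time scales of a correlated noise one at a time, solving one strip problem at each scale. To our knowledge, the solution for correlated noise, the order-statistics identity with noise, and the converse are new.

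Section 2 defines the model and states the results. Section 3 gives examples, section 4 asymptotics, and section 5 the derivation. Section 6 concludes. The converse and the asymptotics are proved in the appendices.

## 2. Definition of the model and main results

Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the jumps are iid with an arbitrary law $\wp$ on $\mathbb R$. For a finite measure $m$ we write $\widehat m(k)=\int e^{ikx}m(dx)$. For $b\in\mathbb R$ set

$$Y_n=S_n+\eta_n,\qquad \tau_b=\min\{n\ge0: Y_n>b\},\qquad M_n=\max_{0\le j\le n}Y_j .$$

For real $k$ and $0<\zeta<1$ define

$$\mathcal F_b(k,\zeta)=\sum_{n\ge0}\zeta^n\,\mathbb E[e^{ikS_n};\tau_b=n],\qquad \mathcal Q_b(k,\zeta)=\sum_{n\ge0}\zeta^n\,\mathbb E[e^{ikS_n};\tau_b>n]. \tag{1}$$

For $\eta\equiv0$ and $b\ge0$ these are the transforms of [1]. Since $X_n$ is independent of the noise and of the earlier jumps,

$$1-\mathcal F_b(k,\zeta)=[1-\zeta\widehat\wp(k)]\,\mathcal Q_b(k,\zeta). \tag{2}$$

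### 2.1 The noise

The logistic law of scale $\theta$ has variance $\pi^2\theta^2/3$. Its distribution function and characteristic function are

$$G_\theta(y)=\frac1{1+e^{-y/\theta}},\qquad g_\theta(s)=\frac{\pi\theta s}{\sinh\pi\theta s}=\prod_{j\ge1}\frac1{1+\theta^2s^2/j^2}. \tag{3}$$

We put $G_0=\mathbf 1_{[0,\infty)}$ and $g_0=1$. For $\theta'<\theta$, the $j$th factor of $g_\theta/g_{\theta'}$ is $a+(1-a)/(1+\theta^2s^2/j^2)$ with $a=(\theta'/\theta)^2$. Hence $g_\theta/g_{\theta'}$ is a characteristic function. This is the known self-decomposability of the logistic law, used in [13] to build processes with independent increments and logistic marginals.

Fix a finite positive measure $\sigma$ on $[0,1)$, and put

$$\theta(\rho)=\sqrt{\sigma([0,\rho))},\qquad T=\theta(1).$$

Let $\Lambda_0,\Lambda_1,\dots$ be independent processes on $[0,1]$ with independent increments, such that $\Lambda_n(\rho)$ is logistic of scale $\theta(\rho)$. Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Set $Z_0=\Lambda_0$ and

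$$Z_n(\rho)=\Lambda_n(\rho\wedge U_n)+Z_{n-1}(\rho)-Z_{n-1}(\rho\wedge U_n),\qquad \eta_n=Z_n(1). \tag{4}$$

In words, the noise is a sum of components labelled by $\rho$, and at step $n$ the components with $\rho<U_n$ are redrawn.

The Markov chain $Z_n$ is stationary, and $\eta_n$ is logistic of scale $T$. Component $\rho$ survives $n$ steps with probability $\rho^n$, so

$$\mathrm{Cov}(\eta_0,\eta_n)=\frac{\pi^2}{3}\int_{[0,1)}\rho^n\,\sigma(d\rho). \tag{5}$$

By Hausdorff's moment theorem [5, VII.3], (5) ranges over all completely monotone sequences tending to zero. Some special cases are:

- $\sigma=0$, a fixed threshold;
- $\sigma=T^2\delta_0$, white noise;
- $\sigma=T^2\delta_r$, a threshold redrawn with probability $1-r$ at each step;
- $\sigma(d\rho)\propto(-\ln\rho)^{\alpha-1}d\rho$, with covariance proportional to $(n+1)^{-\alpha}$, for any $\alpha>0$.

We say that the noise has $L$ *levels* if

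$$\sigma=\sum_{l=1}^L(T_l^2-T_{l-1}^2)\,\delta_{\rho_l},\qquad 0=\rho_1<\dots<\rho_{L+1}=1,\quad 0=T_0\le T_1\le\dots\le T_L=T. \tag{6}$$

Then $\theta(\rho)=T_l$ on $(\rho_l,\rho_{l+1}]$ and $\eta_n=\eta_n^{(1)}+\dots+\eta_n^{(L)}$. Component $l$ has characteristic function $g_{T_l}/g_{T_{l-1}}$ and is redrawn when $U_n>\rho_l$.

### 2.2 Main formulae

Introduce the kernels

$$K_\theta(t,z)=\pi\theta\,[\coth\pi\theta(t-z)-\tanh\pi\theta t],\qquad K_0(t,z)=\frac1{t-z},$$

and, for $0<\Im z<1/T$, the function

$$\Psi(z,\zeta)=\exp\left\{-\frac1{2\pi i}\int_0^1d\rho\int_{-\infty}^{\infty}\frac{\zeta\widehat\wp(t)}{1-\rho\zeta\widehat\wp(t)}\,K_{\theta(\rho)}(t,z)\,dt\right\}. \tag{7}$$

The inner integral converges absolutely if $\theta(\rho)>0$. Otherwise it is read as $\lim_{R\to\infty}\int_{-R}^R$. We show in section 5.1 that $\Psi$ is always well defined and extends continuously, without zeros, to the closed strip.

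**Theorem 1.** *Let $\wp$ and $\sigma$ be arbitrary. If $T>0$, then for all real $b$ and $k$,*

$$\mathcal F_b(k,\zeta)=1-\Psi(k,\zeta)\,\mathcal H_b(k,\zeta),\qquad \mathcal Q_b(k,\zeta)=\frac{\Psi(k,\zeta)\,\mathcal H_b(k,\zeta)}{1-\zeta\widehat\wp(k)}, \tag{8}$$

*where, for any $0<c<1/T$,*

$$\mathcal H_b(k,\zeta)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\pi T}{\sin\pi Tu}\,\frac{e^{ub}\,du}{\Psi(k+iu,\zeta)}. \tag{9}$$

*The integral converges absolutely. If $T=0$, the same holds with $\pi T/\sin\pi Tu$ replaced by $1/u$ and the integral taken as a symmetric limit, at every $b$ that is not an atom of any $S_n$. The remaining values of $b$ follow by right-continuity.*

**Fixed threshold.** For $\sigma=0$, the integral over $\rho$ in (7) produces $\ln[1-\zeta\widehat\wp(t)]$, and $\Psi$ is the function $\Psi_0^+$ of [1]. Theorem 1 becomes the formula given there for continuous jumps. That formula therefore also covers lattice, mixed and singular jumps. This case is equivalent to Spitzer's identity.

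**White noise.** For $\sigma=T^2\delta_0$ we write $\Psi=\Psi_T$, and

$$\Psi_T(z,\zeta)=\exp\left\{\frac1{2\pi i}\int_{-\infty}^{\infty}\ln[1-\zeta\widehat\wp(t)]\,K_T(t,z)\,dt\right\}. \tag{10}$$

Here $q_b(n)=\mathbb E\exp(-e^{-b/T}\sum_{j\le n}E_je^{S_j/T})$, with $E_j$ independent standard exponentials. This is the link with [11].

**Order statistics.** Let $M_{n,j}$ be the $(j+1)$th largest of $Y_0,\dots,Y_n$. The event $M_{n,j}\le b$ says that the $(j+1)$th reading above $b$ comes after time $n$. The next result therefore also describes all later passages.

**Theorem 2.** *For arbitrary $\wp$ and $\sigma$, real $k,s$, and $0\le\zeta,\xi<1$,*

$$\sum_{0\le j\le n}\zeta^{n-j}\xi^j\,\mathbb E\,e^{ikS_n+isM_{n,j}}=\frac{g_T(s)}{[1-\zeta\widehat\wp(k)][1-\xi\widehat\wp(k+s)]}\,\frac{\Psi(k,\zeta)\,\Psi(k+s,\xi)}{\Psi(k+s,\zeta)\,\Psi(k,\xi)}. \tag{11}$$

*Consequently, if $(S',Y')$ is an independent copy of $(S,Y)$ and $\eta^*$ is an independent copy of $\eta_0$, then*

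$$\big(S_n,\;M_{n,j}+\eta^*\big)\overset{d}{=}\Big(S_{n-j}+S'_j,\;\max_{0\le r\le n-j}Y_r+\min_{0\le r\le j}Y'_r\Big). \tag{12}$$

For $\sigma=0$, (12) is Wendel's identity [4].

**The converse.** At $\xi=0$, (11) has the Wiener–Hopf form

$$\sum_{n\ge0}\zeta^n\,\mathbb E\,e^{ikS_n+isM_n}=g(s)\,A_\zeta(k+s)\,B_\zeta(k),\qquad k,s\in\mathbb R, \tag{13}$$

where $g$ is the characteristic function of $\eta_0$.

**Theorem 3.** *Fix any jump law with $\mathbb P(X_1>0)>0$ and $\mathbb P(X_1<0)>0$. Let the $\eta_n$ be iid with an arbitrary law and independent of the walk. Functions $A_\zeta,B_\zeta$ satisfying (13) exist for all $0<\zeta<1$ if and only if $\eta_0$ is a constant or a shifted logistic variable.*

No regularity of $A_\zeta$ or $B_\zeta$ is assumed. In the absence of a walk, a related characterisation of the logistic law through maxima of geometric samples is due to Voorn [14].

## 3. Explicit examples: random walks with closed-form factors

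For white noise, $\Psi_T$ solves the boundary problem

$$\Psi_T(k,\zeta)=[1-\zeta\widehat\wp(k)]\,\Psi_T(k+i/T,\zeta),\qquad k\in\mathbb R. \tag{14}$$

Up to a constant factor, which cancels in (8) and (11), it is the only zero-free solution in the strip with $\ln|\Psi_T|=o(|z|)$ (section 5.1). It can therefore often be found by inspection. For a noise with $L$ levels, (7) then gives

$$\Psi(z,\zeta)=\prod_{l=1}^L\frac{\Psi_{T_l}(z,\rho_{l+1}\zeta)}{\Psi_{T_l}(z,\rho_l\zeta)}.$$

### 3.1 Explicit example: skewed Laplace distribution

Take $\widehat\wp(k)=(1-i\mu k+\delta^2k^2)^{-1}$, as in [1]. With $a_\pm(\zeta)=[\sqrt{\mu^2+4\delta^2(1-\zeta)}\pm\mu]/(2\delta^2)$,

$$1-\zeta\widehat\wp(iu)=\frac{[a_-(\zeta)+u][a_+(\zeta)-u]}{[a_-(0)+u][a_+(0)-u]}.$$

The recursion of the Gamma function and Stirling's formula give

$$\Psi_T(iu,\zeta)\propto\frac{\Gamma(T[a_-(0)+u])\;\Gamma(1+T[a_+(\zeta)-u])}{\Gamma(T[a_-(\zeta)+u])\;\Gamma(1+T[a_+(0)-u])}.$$

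Thus (9) is a Mellin–Barnes integral.

As a check, let $-X_1$ be exponential with rate $\lambda$. The factors containing $a_-$ are then absent, and $a_+(\zeta)=\lambda(1-\zeta)$. Letting $\zeta\to1$ in (11) with $k=\xi=0$ gives

$$\mathbb E\,e^{-uM_\infty}=\frac{\Gamma(1+Tu)\,\Gamma(1+T\lambda-Tu)}{\Gamma(1+T\lambda)}.$$

This means $\mathbb P(M_\infty\le b)=G_T(b)^{1+\lambda T}$, in agreement with [6, Proposition 4].

### 3.2 Explicit example: Bernoulli random walk

Let $\widehat\wp(k)=pe^{ik}+(1-p)e^{-ik}$. Then $1-\zeta\widehat\wp(k)=c(1-\alpha e^{ik})(1-\beta e^{-ik})$, where

$$c=\tfrac12\Big[1+\sqrt{1-4p(1-p)\zeta^2}\Big],\qquad \alpha=\frac{p\zeta}c,\qquad \beta=\frac{(1-p)\zeta}c .$$

The solution of (14) is

$$\Psi_T(z,\zeta)\propto c^{\,iTz}\prod_{j\ge0}\frac{1-\alpha e^{iz-j/T}}{1-\beta e^{-iz-(j+1)/T}}.$$

### 3.3 Explicit example: the noise alone

If $X_1\equiv0$, formula (19) below gives, for every $\sigma$,

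$$\sum_{n\ge0}\zeta^n\,\mathbb P\Big(\max_{j\le n}\eta_j\le b\Big)=\frac1{1-\zeta}\,G_T\!\left(b-\int_0^1\frac{\zeta\,\theta(\rho)}{1-\rho\zeta}\,d\rho\right).$$

This is an exact extreme-value law for a stationary sequence that may have long memory.

## 4. Asymptotic results: survival probability and records

In this section $T>0$ and the jumps are not identically zero. The proofs are in Appendix B.

### 4.1 Survival probability

Let $\bar q(n)=\mathbb P(S_1\le0,\dots,S_n\le0)$. For $\Re u=1/(2T)$ put

$$R(u)=\sum_{n\ge1}\int_0^1\rho^{n-1}\,\mathbb E\left[\frac{e^{-uS_n}-1}{1-e^{-S_n/\theta(\rho)}}+\mathbf 1_{S_n>0}\right]d\rho,$$

where the fraction is extended by continuity to $S_n=0$ and to $\theta=0$.

**Proposition 4.** *The series converges. If $\mathbb P(S_n>0)\to\gamma<1$, then for every $\sigma$ and every real $b$,*

$$q_b(n)\sim V(b)\,\bar q(n),\qquad V(b)=\frac1{2\pi i}\int_{\Re u=1/(2T)}\frac{\pi T}{\sin\pi Tu}\,e^{ub+R(u)}\,du\in(0,\infty). \tag{15}$$

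The hypothesis covers walks with negative mean, centred walks with finite variance, and strictly stable Lévy flights with jumps of both signs. However slowly the covariance (5) decays, the noise leaves the persistence exponent $\gamma$ unchanged and enters only through the amplitude.

### 4.2 Records

Let $r_n$ be the probability that $Y_n$ exceeds all earlier readings, with $r_0=1$.

**Proposition 5.** *For white noise and symmetric jumps,*

$$\sum_{n\ge0}r_n\zeta^n=\frac{\mathcal A(\zeta)}{\sqrt{1-\zeta}},\qquad \mathcal A(\zeta)=\frac{\pi T}2\int_{-\infty}^{\infty}\frac{\cos\Theta(y,\zeta)}{\cosh^2\pi Ty}\,dy, \tag{16}$$

*where*

$$\Theta(y,\zeta)=\frac T2\int_{-\infty}^{\infty}\ln[1-\zeta\widehat\wp(t)]\,[\tanh\pi T(t+y)-\tanh\pi Tt]\,dt .$$

*Moreover $r_n\sim\mathcal A(1)/\sqrt{\pi n}$, and $0<\mathcal A(1)<1$.*

The mean number of records is thus asymptotic to $2\mathcal A(1)\sqrt{n/\pi}$, below the Sparre Andersen value $2\sqrt{n/\pi}$. In [9] only the newest reading is noisy, and the simulations there show an increase instead.

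Identity (16) also holds for $X_1\equiv0$. Then $\Theta=Ty\ln(1-\zeta)$, and (16) gives $r_n=1/(n+1)$, the record rate of an iid sequence.

## 5. Derivation of the main formulae: strip problems and their iteration

We first put $\Psi$ in series form. We then prove (11) for lattice jumps and finitely many levels, and finally remove both restrictions.

### 5.1 The canonical solution

Define

$$w_\theta(z,x)=\frac{e^{izx}-1}{1-e^{-x/\theta}},\qquad w_\theta(z,0)=i\theta z,\qquad w_0(z,x)=e^{izx^+}-1, \tag{17}$$

where $x^+=\max(x,0)$. This function is jointly continuous in $(\theta,x)$, because $x/(1-e^{-x/\theta})-x^+$ lies in $[0,\theta]$.

Let $0\le\theta\le T$ and $0\le\Im z\le1/T$. For $x\neq0$,

$$|w_\theta(z,x)|\le\frac{\min(2,|zx|)}{1-e^{-|x|/\theta}}\le2+T\min(|z|,2/|x|). \tag{18}$$

For $x<0$, the first inequality follows after dividing the numerator and denominator by $e^{|x|/\theta}$. The second uses $(1-e^{-y})^{-1}\le1+1/y$. At the origin, $|\Re w_\theta(z,0)|\le1$.

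For $\theta>0$, the kernel $K_\theta(\cdot,z)$ has period $i/\theta$ and decays exponentially. In the strip $0<\Im t<1/\theta$ it has residue $1$ at $z$ and residue $-1$ at $i/(2\theta)$. Integrating around this strip gives

$$\frac1{2\pi i}\int_{-\infty}^{\infty}e^{itx}K_\theta(t,z)\,dt=\frac{e^{izx}-e^{-x/(2\theta)}}{1-e^{-x/\theta}}=w_\theta(z,x)+\frac1{1+e^{-x/(2\theta)}},$$

where the case $x=0$ follows by continuity.

For $\theta=0$, Jordan's lemma gives the same identity with last term $(1+\operatorname{sgn}x)/2$. The truncated integrals are then bounded uniformly in $R$ and $x$, because $1/(t-z)-\mathbf 1_{|t|>1}/t$ is integrable and $\int_1^R\sin(tx)\,dt/t$ is bounded.

In both cases we may therefore insert $\zeta\widehat\wp(t)/[1-\rho\zeta\widehat\wp(t)]=\sum_{n\ge1}\zeta^n\rho^{n-1}\mathbb E e^{itS_n}$ into (7) and integrate over $t$ first. This yields

$$\Psi(z,\zeta)=\Psi(0,\zeta)\,e^{-W(z,\zeta)},\qquad W(z,\zeta)=\sum_{n\ge1}\zeta^n\int_0^1\rho^{n-1}\,\mathbb E\,w_{\theta(\rho)}(z,S_n)\,d\rho. \tag{19}$$

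By (18) and dominated convergence, $W$ is analytic in the open strip and continuous on its closure, and

$$\Re W(z,\zeta)=o(|z|)\quad\text{as }|z|\to\infty. \tag{20}$$

Finally,

$$w_\theta(k+i/\theta,x)-w_\theta(k,x)=-e^{ikx}, \tag{21}$$

which proves (14). The ratio of two solutions of the kind described in section 3 extends to a zero-free periodic entire function. The logarithm of its modulus is harmonic and $o(|z|)$, so the ratio is constant.

### 5.2 Lattice jumps: one strip problem

We use operators on bounded Borel functions. A finite signed measure $m$ acts by $(mf)(x)=\int f(x+y)\,m(dy)$, and such operators commute with one another. Let $\mathsf G_{\theta,b}$ be multiplication by $G_\theta(b-x)$.

**Lemma 6.** *Let $\theta>0$, let $m$ be a positive measure on $h\mathbb Z$ of mass less than one, and put $\nu=\sum_{n\ge1}m^{*n}/n$. There are finite signed measures $A$ and $B$, with $A$ carried by $\theta\nu(\{0\})+h\mathbb Z$, such that*

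$$\widehat A(k)=\exp\int w_\theta(k,x)\,\nu(dx),\qquad \widehat B(k)=\frac1{[1-\widehat m(k)]\widehat A(k)}.$$

*For every $b$,*

$$\sum_{r\ge0}\mathsf G_{\theta,b}\,(m\,\mathsf G_{\theta,b})^r=A\,\mathsf G_{\theta,b}\,B. \tag{22}$$

*Proof.* Put $\lambda(dx)=\mathbf 1_{x\ne0}\,\nu(dx)/(1-e^{-x/\theta})$. Since $|x|\ge h$ on its support, $\int(1+e^{-x/\theta})\,|\lambda|(dx)<\infty$. This weight is submultiplicative. Hence

$$A=e^{-\lambda(\mathbb R)}\,\delta_{\theta\nu(\{0\})}*\sum_{j\ge0}\frac{\lambda^{*j}}{j!}$$

has finite weighted norm, and has the stated transform throughout $0\le\Im k\le1/\theta$. Replacing $\nu$ by $-\nu$ gives its convolution inverse, so $B=(1-m)^{-1}A^{-1}$ is also a finite measure.

By (21), $\widehat A(k+i/\theta)=[1-\widehat m(k)]\widehat A(k)$. Equivalently, the measure $e^{-y/\theta}A(dy)$ equals $(1-m)A$. Let $\mathsf E$ be multiplication by $e^{(x-b)/\theta}$. Then

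$$\mathsf EAf=(1-m)A\,\mathsf Ef$$

whenever $f$ and $\mathsf Ef$ are bounded. This applies to every $f$ in the range of $\mathsf G=\mathsf G_{\theta,b}=(1+\mathsf E)^{-1}$. Therefore $\mathsf K=A\mathsf GB$ satisfies

$$(1-m+\mathsf E)\,\mathsf K=(1-m)A(1+\mathsf E)\mathsf GB=(1-m)AB=1.$$

Multiplying by $\mathsf G$ gives $\mathsf K=\mathsf G+\mathsf Gm\mathsf K$. Since $\|\mathsf Gm\|<1$, iteration yields (22). ∎

### 5.3 Lattice jumps: correlated noise

Suppose that $\wp$ is carried by $h\mathbb Z$ and that $\sigma$ has the form (6) with $T_1>0$. Fix $0\le v<1$ and put $\xi=v\zeta$.

For a starting point $x$, let $N_n^{(l)}$ be the number of $j\in\{0,\dots,n\}$ with $x+S_j+\eta^{(1)}_j+\dots+\eta^{(l)}_j>b$. With the convention $0^0=1$, define

$$(\mathsf K_{l,b}f)(x)=\sum_{n\ge0}\zeta^n\,\mathbb E\big[f(x+S_n)\,v^{N_n^{(l)}};\ U_1,\dots,U_n\le\rho_{l+1}\big].$$

Let $W_l$ be the series in (19) with the integral restricted to $0<\rho<\rho_{l+1}$. We claim that, for $0\le l\le L$,

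$$\mathsf K_{l,b}=C_l+(1-v)\,A_l\,\mathsf G_{T_l,b}\,B_l, \tag{23}$$

where $A_l,B_l,C_l$ are finite signed measures, independent of $b$, with transforms

$$\widehat A_l=\frac{e^{W_l(k,\zeta)-W_l(k,\xi)}}{1-\rho_{l+1}\xi\widehat\wp},\qquad \widehat B_l=\frac{e^{W_l(k,\xi)-W_l(k,\zeta)}}{1-\rho_{l+1}\zeta\widehat\wp},\qquad \widehat C_l=\frac v{1-\rho_{l+1}\xi\widehat\wp}. \tag{24}$$

For $l=0$ only $n=0$ contributes, because $\rho_1=0$. Thus $\mathsf K_{0,b}=v+(1-v)\mathsf G_{0,b}$, as claimed.

Assume the claim for $l-1$. Cut the path at the steps with $\rho_l<U_n\le\rho_{l+1}$. At each cut the components $1,\dots,l$ are all redrawn, so the pieces are independent. Within a piece, component $l$ is constant and acts as an independent shift of $b$. Hence

$$\mathsf K_{l,b}=\sum_{r\ge0}\bar{\mathsf K}\,(\mu\bar{\mathsf K})^r,\qquad \mu=(\rho_{l+1}-\rho_l)\zeta\wp,\qquad \bar{\mathsf K}=\mathbb E\,\mathsf K_{l-1,\,b-\eta^{(l)}_0}.$$

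The law of component $l$ is such that $\mathbb E\,G_{T_{l-1}}(y-\eta_0^{(l)})=G_{T_l}(y)$. Averaging over it therefore changes only the width of the logistic factor:

$$\bar{\mathsf K}=C_{l-1}+\mathsf K^*,\qquad \mathsf K^*=(1-v)\,A_{l-1}\mathsf G_{T_l,b}B_{l-1}.$$

Both terms are positive operators, the second because $v^{N_n^{(l)}}\ge v^{n+1}$. We may thus regroup the series by the number of factors $\mathsf K^*$. With $D=(1-\mu C_{l-1})^{-1}$, this gives

$$\mathsf K_{l,b}=DC_{l-1}+(1-v)\,DA_{l-1}\Big[\sum_{r\ge0}\mathsf G_{T_l,b}\,(m\,\mathsf G_{T_l,b})^r\Big]B_{l-1}D, \tag{25}$$

where $m=(1-v)B_{l-1}\,\mu D\,A_{l-1}$. By (24),

$$\widehat D=\frac{1-\rho_l\xi\widehat\wp}{1-\rho_{l+1}\xi\widehat\wp},\qquad \widehat m=\frac{(\rho_{l+1}-\rho_l)(\zeta-\xi)\widehat\wp}{(1-\rho_l\zeta\widehat\wp)(1-\rho_{l+1}\xi\widehat\wp)},$$

$$1-\widehat m=\frac{(1-\rho_{l+1}\zeta\widehat\wp)(1-\rho_l\xi\widehat\wp)}{(1-\rho_l\zeta\widehat\wp)(1-\rho_{l+1}\xi\widehat\wp)}.$$

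So $m$ is a positive measure on $h\mathbb Z$ of mass less than one, and its associated measure is

$$\nu=\sum_{n\ge1}\frac{(\rho_{l+1}^n-\rho_l^n)(\zeta^n-\xi^n)}n\,\wp^{*n}.$$

Lemma 6 with $\theta=T_l$ turns the bracket in (25) into $A\,\mathsf G_{T_l,b}B$, where

$$\ln\widehat A(k)=(W_l-W_{l-1})(k,\zeta)-(W_l-W_{l-1})(k,\xi).$$

The measures $A_l=DA_{l-1}A$, $B_l=BB_{l-1}D$ and $C_l=DC_{l-1}$ then have the transforms (24). This completes the induction.

Now take $l=L$, apply (23) to $f(x)=e^{ikx}$, and set $x=0$. Since $N_n^{(L)}\le j$ exactly when $M_{n,j}\le b$,

$$v^{N_n^{(L)}}=v^{n+1}+(1-v)\sum_{j=0}^nv^j\,\mathbf 1_{M_{n,j}\le b}.$$

The first term accounts for $C_L$, and we are left with

$$\sum_{0\le j\le n}\zeta^{n-j}\xi^j\,\mathbb E[e^{ikS_n};M_{n,j}\le b]=\widehat B_L(k)\int G_T(b-y)\,e^{iky}A_L(dy).$$

The Fourier–Stieltjes transform of the right side in $b$ is $g_T(s)\widehat A_L(k+s)\widehat B_L(k)$. By (19) and (24), this proves (11) for $\xi<\zeta$. Both sides of (11) are analytic in $|\zeta|,|\xi|<1$, so that restriction can be dropped.

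### 5.4 Arbitrary jumps and noise

Given $\wp$ and $\sigma$, replace each $X_j$ by $\lfloor LX_j\rfloor/L$. Move the mass that $\sigma$ gives to each interval $[l/L,(l+1)/L)$ to its left endpoint, and add $\delta_0/L$. Section 5.3 applies to this model. As $L\to\infty$, its profile converges to $\theta(\rho)$ at $\rho=1$ and at all but countably many other points.

Given $U_1,\dots,U_n$, the vector $(\eta_0,\dots,\eta_n)$ is a fixed linear function of the independent increments of $\Lambda_0,\dots,\Lambda_n$ between consecutive points of $\{0,U_1,\dots,U_n,1\}$. Each increment has a characteristic function of the form $g_\theta/g_{\theta'}$, which is continuous in the two scales. Hence the walk and the noise converge jointly in law, and the left side of (11) converges.

The right side converges by (19), because $w_\theta(k,x)$ is bounded and jointly continuous in $(\theta,x)$ for bounded $\theta$. This proves (11) in general.

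Call the right side of (11) $\mathcal M(\zeta,\xi)$. Then $g_T(s)\mathcal M(\zeta,\xi)=\mathcal M(\zeta,0)\mathcal M(0,\xi)$, and comparing coefficients gives (12). Theorem 2 is proved.

For Theorem 1, set $\xi=0$ in (11). Since $M_n\ge\eta_0$, the left side is analytic in $0<\Im s<1/T$ and continuous up to the real axis. So is the right side, and the identity extends to this strip. Putting $s=iu$ and dividing by $u$ gives

$$\int_{-\infty}^{\infty}e^{-ub}\mathcal Q_b(k,\zeta)\,db=\frac{\pi T}{\sin\pi Tu}\,\frac{\Psi(k,\zeta)}{[1-\zeta\widehat\wp(k)]\,\Psi(k+iu,\zeta)},\qquad 0<\Re u<\frac1T.$$

If $T>0$, then $\mathcal Q_b$ is continuous in $b$, and by (20) the right side decays exponentially on vertical lines. Fourier inversion gives the formula for $\mathcal Q_b$.

If $T=0$, the function $e^{-cb}\mathcal Q_b$ is integrable, right-continuous and of bounded variation, and it jumps only at atoms of the $S_n$. The Dirichlet–Jordan inversion theorem then applies.

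In both cases $\mathcal F_b$ follows from (2). ∎

## 6. Conclusions and perspective

The exact first-passage formulae for a general random walk survive when the threshold fluctuates according to (4). Each time scale of the noise contributes one strip problem, whose width is set by the total variance of the faster components. The same solution gives all order statistics, the amplitude of the survival probability and, for white noise, the record rate.

The results concern the specific noises (4), and do not apply to other processes with the same covariance, such as Gaussian ones. Among white noises, Theorem 3 shows that no other law admits the factorisation (13). We do not know which correlated noises, other than (4) and its independent random shifts, admit it.

## Appendix A. Proof of Theorem 3

Sufficiency follows from (11). For necessity, assume (13) with $\eta_0$ non-constant. Let $G$ be the distribution function of $\eta_0$, and let $\omega\in(0,\infty]$ be the length of the smallest interval containing its support.

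**Two identities.** Let $J(k,s)$ be the left side of (13) divided by its noiseless counterpart. By (11), the latter has product form and no zeros. Since $J(k,0)=1$, we have $J(k,s)=g(s)a(k+s)/a(k)$ for some zero-free function $a$. Hence

$$J(k,s)\,J(k+s,s')=J(k,s')\,J(k+s',s), \tag{A.1}$$

$$g(s+s')\,J(k,s)\,J(k+s,s')=g(s)\,g(s')\,J(k,s+s'). \tag{A.2}$$

The function $J$ is analytic in $|\zeta|<1$, so we may compare coefficients in these identities.

**The first order at which the noise matters.** Let $n\ge1$ be the smallest integer with $\mathbb P(|S_n|<\omega)>0$. It exists because the support of $\wp$ contains points $x_-<0<x_+$, and non-trivial combinations of these with non-negative integer coefficients come arbitrarily close to zero. Put

$$\mathcal E=\{|S_n|<\omega,\ S_j<0\text{ for }0<j<n\},\qquad \kappa(dx)=\mathbb P(S_n\in dx;\mathcal E).$$

Almost surely, any two of $S_0,\dots,S_n$ differ by at least $\omega$, except possibly $S_0$ and $S_n$. Some cyclic shift of the jumps satisfies $S_j\le jS_n/n$ for all $j$. If $|S_n|<\omega$, the shifted path has $S_j<\omega$, and hence $S_j\le-\omega$, for $0<j<n$. Therefore $\kappa\ne0$. If $\omega=\infty$, then $n=1$ and $\kappa=\wp$.

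On $\mathcal E$ we have $M_n=\max(Y_0,Y_n)$. Off $\mathcal E$, and at all earlier times, the highest position of the walk exceeds the others by at least $\omega$, so it carries the highest reading. It follows that

$$J(k,s)=g(s)+\zeta^n\int e^{ikx}d(s,x)\,\kappa(dx)+O(\zeta^{n+1}),$$

where $d(s,x)=\mathbb E\,e^{is\max(\eta_0,\,x+\eta_1)}-g(s)e^{isx^+}$.

**The measure $\kappa$ is not concentrated at zero.** Suppose that it is. Then $\omega<\infty$, so $g$ and $d(\cdot,0)$ are entire. The coefficient of $\zeta^n$ in (A.2) shows that $d(s,0)/g(s)$ is additive near $s=0$. Thus $d(s,0)=ics\,g(s)$ for all $s$ and some constant $c$.

Integration by parts gives $d(s,0)=is\int e^{isy}G(1-G)\,dy$. Hence $c\,dG=G(1-G)\,dy$, with $c>0$. Every non-constant distribution function solving this equation is logistic, which contradicts $\omega<\infty$.

**The log-odds.** The coefficient of $\zeta^n$ in (A.1), uniqueness of Fourier transforms in $k$, and continuity in $x$ give

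$$g(s')(e^{is'x}-1)\,d(s,x)=g(s)(e^{isx}-1)\,d(s',x),\qquad x\in\operatorname{supp}\kappa.$$

Take such an $x$ with $0<|x|<\omega$, and fix a small $s'\ne0$. Then $d(s,x)$ is a constant multiple of $g(s)(e^{isx}-1)$. Inverting in $s$, there is a constant $c$ with $G(y)G(y-x)=(1-c)G(y)+cG(y-x)$, that is,

$$(1-c)\,G(y)[1-G(y-x)]+c\,G(y-x)[1-G(y)]=0\qquad\text{for all }y.$$

Since $|x|<\omega$, both products are positive for some $y$. So for some $\lambda>0$,

$$G(y)[1-G(y-x)]=\lambda\,G(y-x)[1-G(y)]\qquad\text{for all }y.$$

Thus $0<G(y)<1$ if and only if $0<G(y-x)<1$. Iterating shows that $0<G<1$ everywhere, so $\omega=\infty$ and $\kappa=\wp$.

Let $\ell=\ln[G/(1-G)]$, and let $\Gamma$ be the group of those $x$ for which $\ell(\cdot+x)-\ell(\cdot)$ is constant. We have shown that $\Gamma$ contains the support of $\wp$. If $\Gamma$ is dense, then $\ell-\ell(0)$ is monotone and additive on a dense group. It is therefore linear, and $G$ is logistic.

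**The lattice case.** It remains to exclude $\Gamma=h\mathbb Z$. In this case the walk lives on $h\mathbb Z$, and $\ell(y+h)=\ell(y)+h/T$ for some $T>0$. Hence $G(b-x)=G_T(T\ell(b)-x)$ for $x\in h\mathbb Z$.

Put $\nu_0=\sum_{j\ge1}\zeta^j\,\mathbb P(S_j=0)/j$. Let $G^*$ be the distribution function with log-odds $\ell-\nu_0$, and $g^*$ its characteristic function. Lemma 6, with $m=\zeta\wp$ and level $T\ell(b)$, gives

$$\mathcal Q_b(k,\zeta)=\widehat B(k)\int G_T(T\ell(b)-y)\,e^{iky}A(dy)=\widehat B(k)\int G^*(b-y+T\nu_0)\,e^{iky}A(dy).$$

The second equality holds because $A$ is carried by $T\nu_0+h\mathbb Z$. So (13) also holds with $g^*$ in place of $g$.

By (A.2), $g^*/g$ is then multiplicative near zero. It is continuous and Hermitian, so it equals $e^{ias}$ there for a real $a$. Both laws have exponential tails, so $g^*(s)=e^{ias}g(s)$ everywhere by analyticity. This says $\ell(y)-\nu_0=\ell(y-a)$ for all $y$. Hence $a\in\Gamma$ and $\nu_0\in(h/T)\mathbb Z$.

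But a lattice walk with jumps of both signs can return to zero, so $\nu_0$ is continuous and strictly increasing in $\zeta$. This is a contradiction. ∎

## Appendix B. Survival probability and records

We use three classical results.

- **Sparre Andersen's formula** [5, XII.7]: $\bar{\mathcal Q}(\zeta):=\sum_{n\ge0}\bar q(n)\zeta^n=\exp\sum_{n\ge1}\zeta^n\,\mathbb P(S_n\le0)/n$.
- **The Tauberian theorem** [5, XIII.5]: if $a_n\ge0$ is monotone and $\sum a_n\zeta^n\sim(1-\zeta)^{-\alpha}\mathcal L(1/(1-\zeta))$, with $\alpha>0$ and $\mathcal L$ slowly varying, then $a_n\sim n^{\alpha-1}\mathcal L(n)/\Gamma(\alpha)$.
- **The Kolmogorov–Rogozin bound** [15, Chapter 2]: for non-constant jumps, $\sup_x\mathbb P(x\le S_n\le x+1)=O(n^{-1/2})$.

Put $\nu_1=\sum_{n\ge1}\wp^{*n}/n$. The last bound gives

$$\int e^{-|x|/(2T)}\,\nu_1(dx)<\infty, \tag{B.1}$$

and (B.1) is immediate for constant non-zero jumps.

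### B.1 Proof of Proposition 4

Let $R(u,\zeta)$ be the series for $R(u)$ with a factor $\zeta^n$ in the $n$th term. By Theorem 1 and (19),

$$\frac{\mathcal Q_b(0,\zeta)}{\bar{\mathcal Q}(\zeta)}=\frac1{2\pi i}\int_{\Re u=1/(2T)}\frac{\pi T}{\sin\pi Tu}\,e^{ub+R(u,\zeta)}\,du. \tag{B.2}$$

On this line, for $0\le\theta\le T$, (17) gives

$$\big|w_\theta(iu,x)+\mathbf 1_{x>0}\big|\le\frac{2e^{-|x|/(2T)}}{1-e^{-|x|/T}}.$$

Use this bound for $|x|>T$, and the bounds of section 5.1 for $|x|\le T$. By (B.1), the series converges absolutely for $\zeta\le1$, and $\sup_{\zeta\le1}|\Re R(u,\zeta)|=o(|u|)$. By dominated convergence, (B.2) tends to $V(b)$ as $\zeta\to1$.

The function $V$ is non-negative and non-decreasing. It is real-analytic, because the integrand decays exponentially. It is not identically zero, by uniqueness of Fourier transforms. A zero would force it to vanish on a half-line, so $V>0$ everywhere.

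If $\mathbb P(S_n>0)\to\gamma$, then

$$\bar{\mathcal Q}(\zeta)=(1-\zeta)^{\gamma-1}\exp\sum_{n\ge1}\frac{\zeta^n}n\,[\gamma-\mathbb P(S_n>0)].$$

The exponential factor is slowly varying in $1/(1-\zeta)$, since its logarithmic derivative is $o(1/(1-\zeta))$. Both $q_b(n)$ and $\bar q(n)$ are monotone, so the Tauberian theorem gives (15). ∎

### B.2 Proof of Proposition 5

By time reversal and symmetry, $r_n=\mathbb P(Y_0>Y_j\text{ for }1\le j\le n)$, which is non-increasing in $n$. Conditioning on $\eta_0$ and using $G_T'=G_T(1-G_T)/T$ gives

$$r_n=\frac1T\int_{-\infty}^{\infty}[1-G_T(b)]\,q_b(n)\,db. \tag{B.3}$$

Now $T^{-1}\int e^{ub}[1-G_T(b)]\,db=\pi/\sin\pi Tu$. Theorem 1 and Fubini's theorem therefore yield

$$\sum_{n\ge0}r_n\zeta^n=\frac{\Psi_T(0,\zeta)}{1-\zeta}\,\frac1{2\pi i}\int_{\Re u=1/(2T)}\frac{\pi^2T}{\sin^2\pi Tu}\,\frac{du}{\Psi_T(iu,\zeta)}.$$

For symmetric jumps $\mathbb E[(1+e^{-S_n/(2T)})^{-1}]=1/2$, so section 5.1 gives $\Psi_T(0,\zeta)=\sqrt{1-\zeta}$. For $u=1/(2T)+iy$ we have $\coth\pi T(t-iu)=\tanh\pi T(t+y)$, so $\Psi_T(iu,\zeta)=e^{-i\Theta(y,\zeta)}$ with $\Theta$ real. Taking real parts gives (16).

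In series form,

$$\Theta(y,\zeta)=-\sum_{n\ge1}\frac{\zeta^n}n\,\mathbb E\,\frac{\sin yS_n}{2\sinh(S_n/(2T))}.$$

By (B.1), this has a finite limit as $\zeta\to1$. The limit equals the integral defining $\Theta(y,1)$, by monotone convergence where $\widehat\wp>0$ and dominated convergence elsewhere. Hence $\mathcal A(\zeta)\to\mathcal A(1)$.

Symmetry also gives $\bar{\mathcal Q}(\zeta)\ge(1-\zeta)^{-1/2}$. Then (B.3), the limit of (B.2) and Fatou's lemma give

$$\mathcal A(1)\ge\frac1T\int[1-G_T(b)]\,V(b)\,db>0.$$

The Kolmogorov–Rogozin bound also allows us to differentiate the series for $\Theta(y,1)$, and its derivative at $y=0$ is strictly negative. So $\cos\Theta(y,1)<1$ for small $y\neq0$, and $\mathcal A(1)<1$. The Tauberian theorem completes the proof. ∎
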